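\documentclass[prl,twocolumn,floatfix]{revtex4-1}

\usepackage{amsmath}
\usepackage{amsfonts}

\newcommand{\Punit}{\ensuremath{{\mbox m}^3\,\mbox{kg}^{-1}\,\mbox{s}^{-2}}}

\begin{document}

\title{A lunar limit on the 5.9 year oscillation of the gravitational constant}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Laboratory values of the gravitational constant $G$ have been fitted with a 5.9 year sinusoid of relative amplitude near $10^{-4}$. Here, we show that a real oscillation would put a 27.91 day line into the distance to the Moon, and that an ephemeris fit cannot remove this line. Published laser ranging residuals and a stated budget for the fitted parameters limit the amplitude to $4\times10^{-11}$ at any phase, about seventy times below the limit from gravimeters. We also show that an influence confined to the laboratory cannot reconcile the measured values if it has a single peak per 5.9 year cycle, whatever its shape and size.
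\end{abstract}

\maketitle

\section{Introduction}

Anderson {\it et al.}~\cite{Anderson15} reported that measured values of $G$ follow an oscillation of the length of day, with a period of 5.9 years and a relative amplitude of $2.4\times10^{-4}$. Schlamminger, Gundlach and Newman~\cite{SGN15} then established when each experiment was run. With their dates the amplitude falls to $1.6\times10^{-4}$. The fit is poor ($\chi^2=132$ for 14 degrees of freedom), but better than that of a constant (335 for 16). Pitkin~\cite{Pitkin15} and Desai~\cite{Desai16} found that a constant with additional noise is preferred to the sinusoid.

A common influence on the experiments could be a real change,
\begin{equation}
G(t)=\bar G\,[1+\epsilon\cos(\Omega t+\varphi)],\qquad \Omega=2\pi/T,
\label{model}
\end{equation}
or it could act only on the measuring process, as proposed in~\cite{Anderson15}. Iorio~\cite{Iorio16} rejected a real change of the claimed size using planetary and satellite orbits. His range signal for Saturn exceeds the residuals by about $10^6$, which suggests $\epsilon\lesssim2\times10^{-10}$, but it is a signal before any refit of the orbits. The best direct limit at the Earth known to us is $\epsilon\lesssim3\times10^{-9}$, obtained by Dai~\cite{Dai21} from absolute gravimeters (see also~\cite{Bhagvati22}). Pulsars constrain models in which $G$ oscillates throughout the Galaxy~\cite{Blas17,Smarra24}, but those constraints do not apply to a local effect. Lunar laser ranging (LLR) bounds $\dot G$ and $\ddot G$ tightly~\cite{Biskupek21}. However, a polynomial fitted over five decades does not by itself bound a short oscillation of unknown phase.

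Here, we derive the LLR signal of Eq.~(\ref{model}) and construct a filter that passes it while rejecting the terms an ephemeris fit can adjust. The result is $\epsilon<4\times10^{-11}$ at $T=5.9$\,years. We then test the second possibility on the laboratory data without assuming a sinusoid. We have not refitted the ranges. All numbers follow from published values and the formulas below.

\section{Data sources}

Throughout, $D$ is the Moon's mean elongation, $l$ its mean anomaly, $F$ its argument of latitude and $L$ its mean longitude, and $l'$ is the mean anomaly of the Sun. Their frequencies are 12.368\,53, 13.255\,52, 13.422\,28, 13.368\,55 and 0.999\,97 cycles per year.

{\bf INPOP17a}: This ephemeris was fitted to the ranges of 1969 to 2017, with the Earth's orientation held fixed~\cite{Viswanathan18}. We use the Grasse station, which ranged from 1987 to 2005~\cite{Pavlov16}. Table~1 of~\cite{Viswanathan18} gives weighted rms residuals of 4.11\,cm for 3407 normal points up to 1995, and 2.86\,cm for the following 4754. The observations cluster around the quarter Moons. About 70\,\% of all ranges go to the Apollo~15 reflector, at $(X,Y,Z)=(1555,98,765)$\,km in the lunar frame.

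{\bf JPL-09}: Williams, Turyshev and Boggs~\cite{Williams09} published an amplitude spectrum of the residuals of an independent 35 year fit. They report a mean background of 1.2\,mm and single out one narrow peak, of 3.6\,mm at one year. We use this only for an estimate in the Discussion.

{\bf Lunar series}: The geocentric distance in km is~\cite{Kudryavtsev07,Meeus98}
\begin{align}
r_0={}&385\,001-20\,905\cos l-3699\cos(2D-l)\nonumber\\
&-2956\cos2D-570\cos2l-171\cos(2D+l)\nonumber\\
&-35\cos(4D-l)+\dots
\label{series}
\end{align}
Smaller terms, and the series for longitude and latitude, are taken from Chapter~47 of~\cite{Meeus98}.

{\bf Laboratory values}: Table~\ref{tablab} lists the five results of~\cite{SGN15} that we need, with their acquisition intervals.

\begin{table}
\begin{tabular}{llll}
Identifier & $G\times10^{11}$ & Start & End\\
 & $(\Punit)$ & & \\
\hline
BIPM-01 & 6.675\,59(27) & 09/29/2000 & 12/13/2000\\
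UCI-14c & 6.674\,55(13) & 04/08/2006 & 05/14/2006\\
HUST-09a & 6.673\,52(19) & 03/21/2007 & 05/20/2007\\
BIPM-13 & 6.675\,54(16) & 08/31/2007 & 01/16/2008\\
HUST-09b & 6.673\,46(21) & 10/08/2008 & 11/16/2008\\
\end{tabular}
\caption{Laboratory results from Table~II of~\cite{SGN15}. The BIPM entries combine the servo and Cavendish modes.}
\label{tablab}
\end{table}

\section{Range signal}

Write $G=\bar Gg(t)$. The bodies of the solar system obey $\ddot{\mathbf r}_i=g\,\mathbf a_i(\mathbf r)$, where $\mathbf a_i$ is homogeneous of degree $-2$ in the positions. We use a classical change of variables~\cite{LyndenBell82,Duval91},
\begin{equation}
\mathbf r_i=u\,\boldsymbol\xi_i(\tau),\qquad u=1/g,\qquad d\tau=g^2dt .
\end{equation}
It gives $\ddot{\mathbf r}_i=\ddot u\,\boldsymbol\xi_i+g^3d^2\boldsymbol\xi_i/d\tau^2$ and $g\,\mathbf a_i(\mathbf r)=g^3\mathbf a_i(\boldsymbol\xi)$. Hence, exactly,
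\begin{equation}
\frac{d^2\boldsymbol\xi_i}{d\tau^2}=\mathbf a_i(\boldsymbol\xi)-u^3\ddot u\,\boldsymbol\xi_i .
\label{scaled}
\end{equation}
For an orbit with mean motion $n$, the last term is of order $\epsilon\,\Omega^2/n^2$ relative to the attraction. Apart from this term, the solar system follows its ordinary motion, rescaled by $1/g$ and ahead of atomic time by
\begin{equation}
\tau-t=\frac{2\epsilon}{\Omega}\sin(\Omega t+\varphi)
\end{equation}
to first order in $\epsilon$. For the amplitude claimed in~\cite{Anderson15}, this is four hours. Comparing lunar and atomic time is an old test of a secular change in $G$~\cite{VanFlandern75}, and LLR reads lunar time from the phase of the $\cos l$ term~\cite{Murphy13}.

Let $R_0(t)$ be the range from Grasse to Apollo~15 for constant $G$, with the Moon's hour angle held at zero. It is the smooth function that passes through the nightly ranges at transit. At transit the range is stationary in hour angle, so the leading signal is $(\tau-t)\dot R_0$.

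We evaluate this at the mean quarter Moons, where $2D=\pi$ modulo $2\pi$. There the terms in $l$, $2D-l$, $2D+l$ and $4D-l$ of Eq.~(\ref{series}) merge into a single term $V\sin l$ of the range rate, with
\begin{equation}
V=(55.17+8.46-1.29-0.25)\ \mbox{m/s}\approx62\ \mbox{m/s}.
\end{equation}
The signal is then
\begin{equation}
s=\frac{\epsilon V}{\Omega}\left[\cos(l-\Omega t-\varphi)-\cos(l+\Omega t+\varphi)\right]+\dots
\label{signal}
\end{equation}
At $T=5.9$\,years, each sideband has an amplitude of $\epsilon\times1.84\times10^9$\,m. The omitted terms are estimated in the next section.

The upper sideband is of no use. The angle $F-l$ happens to have a period of 6.0 years, so this sideband nearly coincides with the libration in latitude, and a shift of the reflector coordinate $Z$ absorbs it. The lower sideband, at 27.91 days, has no such counterpart.

\section{Filter}

Successive quarters are half a lunation, $\Delta$, apart. With $N=146$, the interval $T_0=N\Delta=5.902$\,years matches the period of interest. Let $w_k$ be the threefold convolution of $N$ equal weights $1/N$, as in a Kolmogorov--Zurbenko filter~\cite{Zurbenko86}. The $w_k$ are positive, sum to one, rise to a single maximum of $3/(4N)$, and cover 436 quarters, or 17.6 years. We center them on 1996.7, so that they span the Grasse data, and measure the times $t_k$ from this center. Define
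\begin{equation}
\Phi[y]=2\sum_kw_k\,y(t_k)\,e^{-2\pi i\nu_0t_k},
\end{equation}
where $\nu_0=13.086\,09$ per year is the frequency of $l$ minus $1/T_0$.

Summing the geometric series shows that a line $y=a\cos(2\pi\nu t+\theta)$ gives
\begin{align}
\Phi[y]&=a\left[e^{i\theta}W(x_-)+e^{-i\theta}W(x_+)\right],\\
W(x)&=\left[\frac{\sin\pi x}{N\sin(\pi x/N)}\right]^3,\quad x_\pm=(\nu\pm\nu_0)T_0 .
\end{align}
The function $|W|$ has period $N$ and is below 0.011 outside its main lobe, $|x|<1$. It has triple zeros at $x=1,2,\dots$ The line $l$ sits at $x=1$, so it is rejected even when multiplied by a quadratic in time. Table~\ref{tablines} gives the other important lines.

\begin{table}
\begin{tabular}{lrl}
Argument & \multicolumn{1}{c}{$x$} & \multicolumn{1}{c}{$|W|$}\\
\hline
$l-2\pi t/T_0$ (lower sideband) & 0 & \quad 1\\
$2l-F$ & 0.016 & \quad 1.0\\
$l$, $2D\pm l$, $4D-l$ & 1 & \quad 0\\
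$L$, $D+l'$ & 1.667 & \quad $4.5\times10^{-3}$\\
$F$ & 1.984 & \quad $5\times10^{-7}$\\
$l+2\pi t/T_0$ (upper sideband) & 2 & \quad 0\\
$2F-l$ & 2.968 & \quad $1.2\times10^{-6}$\\
$l-l'$ & 3.568 & \quad $6.6\times10^{-4}$\\
$D$ & 4.235 & \quad $1.3\times10^{-4}$\\
slow and semimonthly terms & $>40$ & \quad $<10^{-6}$\\
\end{tabular}
\caption{Response of the filter. Here $x$ is the distance from a multiple of $N$ of the nearer of $x_-$ and $x_+$. The other, mirror, component has $|W|\le1.3\times10^{-4}$ for all lines shown, and $4\times10^{-5}$ for $l$.}
\label{tablines}
\end{table}

With $q=T_0/T$, the two sidebands in Eq.~(\ref{signal}) lie at $x=1\mp q$. Their combined response is at least $Q\epsilon V/\Omega$ for every phase $\varphi$, where
\begin{equation}
Q=|W(1-q)|-|W(1+q)| .
\end{equation}
For $T$ between 5 and 11 years, the omitted terms change this by the following fractions. The numbers refer to $T=5$\,years, where their sum is largest.
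\begin{enumerate}
\item The station lies 4389\,km north of the equatorial plane. The Moon's declination therefore adds a line of 4.7\,m/s at $L$ to $\dot R_0$. Its lower sideband has $W(1.667-q)\le0.28$ and contributes 2.5\,\%.
\item The rescaling by $1/g$ modulates the 24\,400\,km monthly term. This gives sidebands of $\epsilon\times1.2\times10^7$\,m, or 0.8\,\%.
\item The Moon's spin does not follow the rescaled time exactly. An oscillation $\delta\lambda$ of the orbital longitude drives a libration $\delta\lambda\,\Omega^2/(\omega^2-\Omega^2)\le0.51\,\delta\lambda$, where $2\pi/\omega=2.9$\,years is the free period~\cite{Rambaux11}. Its monthly lever arm is $0.13X\approx200$\,km, against $V/n=23\,300$\,km for the signal. This gives 0.5\,\%.
\item The last term of Eq.~(\ref{scaled}) has relative size $2\times10^{-4}$ for the Moon and 0.04 for the Earth's orbit. The Sun's motion supplies less than a tenth of the lunar signal, through $D$ and the solar part of the rate of $l$. This gives 0.4\,\%.
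\item The remaining lines of $\dot R_0$ and the mirror components give 0.2\,\%. Figure, tidal and relativistic forces are below $10^{-6}$ of the main attraction and can be ignored.
\end{enumerate}
These add to 4.4\,\%. Allowing 5\,\%, we have
\begin{equation}
|\Phi[s]|\ge0.95\,Q\,\epsilon V/\Omega .
\label{response}
\end{equation}

\section{Absorption by the fit}

Small residuals do not imply a small signal, because a fit can absorb part of it~\cite{Williams09,Ke26}. Let $m$ be the true range minus the range from the fitted model. Then $m=s+d$, where $d$ is caused by the errors of the fitted parameters. We bound $\Phi[m]$ and $\Phi[d]$ under three assumptions.
\begin{enumerate}
\item In each of the two Grasse periods, the $w$-weighted rms of $m$ at the quarters is no larger than the published rms residual. That residual contains measurement noise in addition to $m$.
\item The parameter errors lie within the allowances of Table~\ref{tabbudget}.
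\item No effect missing from the model cancels the signal by accident, at the same frequency and with opposite phase.
\end{enumerate}

Less than half of the weight falls in the earlier period. The first assumption therefore gives $\sum_kw_km(t_k)^2\le\rho^2$, with
\begin{equation}
\rho^2=\tfrac12\,(4.11^2+2.86^2)\ \mbox{cm}^2=(3.54\ \mbox{cm})^2 .
\end{equation}
For a suitable phase $\psi$, $|\Phi[m]|=2\sum_kw_km(t_k)\cos(2\pi\nu_0t_k+\psi)$. The weighted mean square of the cosine differs from $1/2$ by at most $|W(2\nu_0T_0)|/2<3\times10^{-5}$. The Cauchy--Schwarz inequality then yields
\begin{equation}
|\Phi[m]|\le\sqrt2\,\rho=50.1\ \mbox{mm}.
\label{CS}
\end{equation}
This step needs no model of the noise. It allows the entire residual to be concentrated at the signal frequency.

The contributions to $\Phi[d]$ are as follows. For scale, the current lunar reference frame has quoted errors of 15\,cm in origin and 9\,cm in orientation~\cite{Sosnica25}.

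{\bf Orbit}: Errors in initial conditions, masses and tidal parameters change the amplitudes in Eq.~(\ref{series}) and add quadratics in $t$ to the arguments. A linear drift of $G$ does the same. We allow 10\,m in position. The triple zero removes the terms in $l$, $2D\pm l$ and $4D-l$, except for their mirror components. With the polynomial factors these pass $6\times10^{-5}$ of about 12\,m, or 0.7\,mm.

No other distance term tabulated in~\cite{Meeus98}, down to about 1\,km, lies in the main lobe. Their amplitudes, weighted with $|W|$, sum to less than 0.3\,km, mostly from $l-l'$, $D+l'$ and $D$. We raise this to 2\,km to cover the untabulated terms. The relative error of such terms is dominated by the eccentricity $e$ and is about $2\delta e/e=10^{-6}$, which gives 2\,mm.

{\bf Reflector position}: A displacement $\delta\mathbf X$ changes the range by $-\delta\mathbf X\cdot\hat{\mathbf e}$, where $\hat{\mathbf e}$ points from the Moon to the Earth. At the quarters, the main periodic parts of $\hat{\mathbf e}$ have amplitudes 0.131 at $l$ and 0.116 at $F$. Both are rejected. The largest line in the main lobe is the $32''$ term in $2l-F$ of the lunar latitude, or $1.5\times10^{-4}$. Its aliases and smaller terms leave the total below $3\times10^{-4}$. We allow 10\,m.

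A real signal would itself bias $Z$ through the upper sideband, by about $\epsilon V/(0.116\,\Omega)$. This bias returns only 0.3\,\% of the sideband amplitude to the filter, however large $\epsilon$ is, and fits within the margin of Eq.~(\ref{response}).

{\bf Lunar orientation}: A periodic error in the librations displaces the reflector by some amplitude $b$. If it is slow, it multiplies the periodic parts of $\hat{\mathbf e}$ and produces sidebands of at most $0.131\,b/2$, of which one can enter the main lobe. The large monthly librations lie outside the main lobe, so their errors pass less. We allow a summed amplitude of 0.1\,m and count all of it at the worst frequency. Orientation is measured by differences between ranges to separate reflectors, so the fit cannot trade it freely against the orbit.

{\bf Station}: At transit, an error in the station position multiplies the sine or cosine of the Moon's declination. The relevant lines are $L$ and $F$, with amplitudes 0.40 and 0.08. They remain outside the main lobe when modulated by station drift or by an error in the 18.6 year nutation. Adding $3\times10^{-4}$ for small terms inside the lobe gives a gain below $0.48\times0.011+3\times10^{-4}<0.006$. We allow 0.3\,m.

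{\bf Range biases}: These are constant between equipment changes. Summation by parts shows that a unit step at any date gives
\begin{equation}
|\Phi|\le\frac{2\max_kw_k}{|\sin\pi\nu_0\Delta|}<0.0104 .
\end{equation}
We allow the errors of all steps to sum to 0.4\,m.

\begin{table}
\begin{tabular}{lrcr}
Parameters & Allowance & Gain & $|\Phi[d]|$\\
 & (m) & & (mm)\\
\hline
Orbit & 10 & see text & 2.7\\
Reflector position & 10 & $3\times10^{-4}$ & 3.0\\
Lunar orientation & 0.1 & 0.066 & 6.6\\
Station & 0.3 & 0.006 & 1.8\\
Range biases & 0.4 & 0.0104 & 4.2\\
\hline
Linear sum, $\Lambda$ & & & 18.3\\
\end{tabular}
\caption{Budget for the part of the signal that errors in the fitted parameters can hide. The entries are added linearly, so no independence between them is assumed.}
\label{tabbudget}
\end{table}

Since $\Phi[s]=\Phi[m]-\Phi[d]$, Eqs.~(\ref{response}) and (\ref{CS}) and Table~\ref{tabbudget} give
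\begin{equation}
\epsilon\le\frac{\sqrt2\,\rho+\Lambda}{0.95\,QV/\Omega}.
\label{limit}
\end{equation}
The numerator is 68.4\,mm. At $T=5.9$\,years the denominator is $1.745\times10^9$\,m, so that
\begin{equation}
\epsilon<4.0\times10^{-11}.
\label{result}
\end{equation}
Table~\ref{tablimits} gives the limit for other periods.

\begin{table}
\begin{tabular}{rccc}
$T$ & $Q$ & $0.95\,QV/\Omega$ & Limit on $\epsilon$\\
(years) & & ($10^9$\,m) & ($10^{-11}$)\\
\hline
5.00 & 0.850 & 1.26 & 5.5\\
5.90 & 1.000 & 1.75 & 4.0\\
6.17 & 0.991 & 1.81 & 3.8\\
7.00 & 0.884 & 1.83 & 3.8\\
9.00 & 0.539 & 1.43 & 4.8\\
11.00 & 0.309 & 1.01 & 6.9\\
\end{tabular}
\caption{Limits from Eq.~(\ref{limit}), valid for every phase. The period of 6.17 years is the local $\chi^2$ minimum found in~\cite{SGN15}.}
\label{tablimits}
\end{table}

\section{Laboratory test}

Equation~(\ref{result}) does not constrain an influence that acts only on laboratory measurements. The poor fit in~\cite{SGN15} does not exclude one either, since the response need not be sinusoidal. We therefore let the apparent value of $G$ be any periodic function with a single peak. By this we mean that the phases at which it exceeds any given level form one arc of the cycle. Every monotonic response to the 5.9 year sinusoid in the length of day is of this kind, with any gain and any delay.

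Take four experiments whose acquisition intervals are disjoint in phase and lie in the cyclic order 1, 2, 3, 4. Let $\mu_i$ be the average of the function over interval $i$, with any positive weighting. Then
\begin{equation}
\min(\mu_1,\mu_3)\le\max(\mu_2,\mu_4).
\label{order}
\end{equation}
To see this, suppose the contrary and choose a level strictly between the two sides. The arc above this level meets intervals 1 and 3. It must therefore contain all of interval 2 or all of interval 4. Then $\mu_2$ or $\mu_4$ exceeds the level, which is a contradiction.

Equation~(\ref{order}) requires at least one of the four differences $\mu_{1,3}-\mu_{2,4}$ to be zero or negative. With Gaussian errors of the quoted size, the hypothesis is thus rejected at the smallest of the four significances~\cite{Berger82}. Table~\ref{tablab} provides two such tests.
\begin{enumerate}
\item Take BIPM-01, HUST-09a, BIPM-13 and HUST-09b. Shifting BIPM-01 forward by one period puts them in this order whenever $4.07<T/\mbox{year}<6.26$. The BIPM values exceed the HUST values by 6.3, 6.2, 8.1 and 7.9 standard deviations. The rejection is at $6.2\sigma$.
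\item Take UCI-14c, HUST-09a, BIPM-13 and HUST-09b. They were acquired in this order within 2.61 years, so the test holds for every longer period. The differences are 4.5, 4.4, 8.1 and 7.9 standard deviations. The rejection is at $4.4\sigma$.
\end{enumerate}
We chose these experiments after seeing the data. The 17 values fitted in~\cite{SGN15} form 272 ordered pairs. Multiplying the one-sided probabilities by this number covers every choice of experiments and period, and leaves $7\times10^{-8}$ and $1.4\times10^{-3}$.

\section{Discussion}

The limit in Eq.~(\ref{result}) is four million times below the amplitude fitted in~\cite{SGN15}, and about seventy times below the gravimeter limit~\cite{Dai21}. It is also below the value suggested by the unfitted Saturn signal~\cite{Iorio16}. It is a worst-case bound under three stated assumptions, with an estimated error budget, and carries no confidence level. It degrades slowly if the inputs are relaxed. Doubling $\rho$ gives $7\times10^{-11}$, and multiplying every allowance by ten gives $1.4\times10^{-10}$.

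The JPL-09 spectrum indicates that the data can do better. Let $h$ be a unit sinusoid at $\nu_0$, so that $|\Phi[h-d]|\approx1$ for any adjustment $d$ of the fit. For equally weighted quarters, the Cauchy--Schwarz inequality gives
\begin{equation}
\frac{\langle(h-d)^2\rangle}{\langle h^2\rangle}\gtrsim\frac{1}{436\sum_kw_k^2}=0.61 .
\end{equation}
Thus about 60\,\% or more of the lower sideband should remain in the residuals. Bounding that remainder by the 3.6\,mm peak plus twice the background suggests $\epsilon\lesssim6\times10^{-12}$. We regard this only as an estimate, because we have neither the actual weights nor the spectral amplitude at 27.91 days.

Three restrictions should be noted.
\begin{enumerate}
\item The lunar limit applies to gravity at the distance of the Moon, and not to a force of shorter range. It depends little on whether the Sun's attraction varies as well, since solar terms supply only 11\,\% of $V$ and 1\,\% of the rate of $l$.
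\item Neither test covers the minima near 0.77 and 0.995 years found in~\cite{SGN15}.
\item The laboratory test shows that a single-peaked common influence cannot be the sole cause of the scatter. It does not exclude a small one in addition to errors of the individual experiments, nor a waveform with several peaks.
\end{enumerate}

The 5.9 year pattern is therefore not a change in long-range gravity, and no single-peaked influence of that period restores agreement among the laboratories. This points to errors specific to each experiment. A recent repetition with the BIPM balance at NIST, which obtained a lower value~\cite{NIST26}, points the same way.

A direct fit would remove our first two assumptions. It requires only two more parameters in an LLR solution, with partial derivatives given at leading order by $\dot R_0\sin\Omega t$ and $\dot R_0\cos\Omega t$. At a noise level of 1\,mm, such a fit should reach $\epsilon\approx10^{-12}$.

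\end{document}
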